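\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gs}{\mathfrak s}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gp}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\uhr}{\restriction}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The matrix chaos number between $\gs$ and $\gb$]{The matrix chaos number can take any regular value between the splitting number and the unbounding number}
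\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix chaos number $\chi$ is the least size of a family of $0$-$1$-sequences that no one Toeplitz matrix sums. Vojt\'a\v{s} proved $\gs\le\chi\le\max(\gs,\gb)$, and Mildenberger and Shelah proved the consistency of $\aleph_1=\gs<\chi$. We show that Vojt\'a\v{s}'s inequalities are the only restriction on regular uncountable values of the three cardinals. In particular, $\aleph_1<\gs<\chi<\gb$ is consistent. The tool is a $\sigma$-centered tree forcing that tolerates errors of small total weight. We also show that $\chi$ has uncountable cofinality, and that it can be any singular cardinal of uncountable cofinality while $\gs<\chi<\gb$. Finally, we compute $\chi$ in every extension by uncountably many random reals.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A real matrix $A=(a_{i,j})_{i,j\in\omega}$ is a \emph{Toeplitz matrix} if
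\[
\sup_i\sum_j|a_{i,j}|<\infty,\qquad \lim_i\sum_j a_{i,j}=1,\qquad \lim_i a_{i,j}=0\ \text{ for all }j.
\]
It \emph{sums} a bounded sequence $f$ if $(Af)(i)=\sum_j a_{i,j}f(j)$ converges as $i\to\infty$. The \emph{matrix chaos number} $\chi$ is the least size of a set $\mathcal F\subseteq 2^\omega$ such that no Toeplitz matrix sums all members of $\mathcal F$. We identify subsets of $\omega$ with their characteristic functions.

Two classical cardinals bound $\chi$. The splitting number $\gs$ is the least size of a family of subsets of $\omega$ such that each infinite set is divided into two infinite parts by one of them. The unbounding number $\gb$ is the least size of a subset of $\omega^\omega$ with no eventual upper bound. Vojt\'a\v{s} \cite{V1,V2} showed that
\begin{equation}\label{vojtas}
\gs\le\chi\le\max(\gs,\gb).
\end{equation}
Mildenberger \cite{Mi} proved that the second inequality can be strict. Mildenberger and Shelah \cite{MS} proved that the first can be strict. Their models are obtained by adding uncountably many random reals, either after an iteration of a creature forcing or, as conjectured by Blass, to a model of Martin's axiom. This last step always makes $\gs=\aleph_1$. We know of no earlier proof that $\aleph_1<\gs<\chi$ is consistent, or that both inequalities can be strict together.

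We prove the following.
\begin{enumerate}
\item[(A)] Assume GCH, and let $\theta,\kappa,\lambda$ be regular and uncountable. There is a c.c.c.\ extension with $(\gs,\chi,\gb)=(\theta,\kappa,\lambda)$ if and only if $\theta\le\kappa\le\max(\theta,\lambda)$ (Conclusions \ref{regular} and \ref{all}).
\item[(B)] In ZFC, $\cf(\chi)>\omega$. If $V=L$, $\theta$ is regular and $\aleph_1\le\theta\le\cf(\kappa)<\kappa$, then there is a c.c.c.\ extension with $(\gs,\chi,\gb)=(\theta,\kappa,\kappa^+)$ (Lemma \ref{cof} and Conclusion \ref{singular}).
\item[(C)] After adding uncountably many random reals to any model $V$, we have $\chi=\min(\chi^V,\gb^V)$ (Theorem \ref{random}).
\end{enumerate}
Dow and Shelah \cite{DS} showed that $\gs$ can be singular. Combining their construction with our results, we also get $(\gs,\chi,\gb)=(\aleph_1,\kappa,\lambda)$ for any singular $\kappa$ of uncountable cofinality and any regular $\lambda>\kappa$ (Conclusion \ref{dowshelah}). We do not settle the remaining configurations with $\gs<\chi$ in which $\gs$ or $\chi$ is singular.

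Filters on $\omega$ are proper and contain the cofinite sets. A set is \emph{$F$-positive} if its complement is not in $F$. We use the inequality $\gp\le\gs$, where $\gp$ is the least size of a filter base without an infinite pseudointersection. In forcing, $p\le q$ means that $q$ is stronger, and $P\lessdot P'$ means that $P$ is a complete suborder of $P'$.

\section{A tree forcing with errors}

Fix a filter $F$ on $\omega$. We add a sequence of integers that stays in each member of $F$ except at a set of places of density zero. Put $w_i=1/(i+1)$.

\begin{definition}
A \emph{guide} is a function $h\colon\omega^{<\omega}\to F$. For $s\subseteq t$ in $\omega^{<\omega}$ let
\[
\cost_h(s,t)=\sum\{w_i : |s|\le i<|t|,\ t(i)\notin h(t\uhr i)\}.
\]
A condition in $Q(F)$ is a triple $p=(s,h,r)$, where $s\in\omega^{<\omega}$ is the \emph{stem}, $h$ is a guide, and $r$ is a positive rational. Let
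\[
T_p=\{t\supseteq s:\cost_h(s,t)<r\},
\]
and let $p\le q$ iff $T_q\subseteq T_p$.
\end{definition}

For $t\supseteq s$ and a positive rational $u$ we have
\begin{equation}\label{extend}
\cost_h(s,t)+u\le r\quad\Longrightarrow\quad (s,h,r)\le(t,h,u).
\end{equation}
In particular, a stem can be lengthened at no cost by following the guide. Finitely many conditions with the same stem have a common extension: intersect the guides and take the least $r$. Hence $Q(F)$ is $\sigma$-centered, and $p,q$ are compatible iff $T_p\cap T_q\neq\emptyset$.

\begin{remark}\label{laver}
If we take all $w_i=1$ and allow only $r=1$, we get the usual Laver forcing $L(F)$. For an ultrafilter $F$, that forcing adds a set which no old set splits. The permission to make errors is what prevents this for $Q(F)$.

The ranks below adapt the method of Baumgartner and Dordal \cite{BD}. Lemma \ref{embed} is the counterpart of a lemma of Shelah on $L(F)$; see \cite[\S4]{DS}.
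\end{remark}

\begin{lemma}\label{generic}
$Q(F)$ adds a Toeplitz matrix that sums every member of $F$ and its complement. It also adds a dominating real.
\end{lemma}

\begin{proof}
Let $x\in\omega^\omega$ be the union of the stems in the generic filter, and let $h$ be a guide from the ground model. The conditions whose guide is pointwise contained in $h$ are dense. So $Z=\{i:x(i)\notin h(x\uhr i)\}$ satisfies $\sum_{i\in Z}w_i<\infty$. Since
\[
|Z\cap[m,n)|/n\le\sum_{i\in Z\setminus m}w_i,
\]
the set $Z$ has density zero.

Put $a_{n,j}=|\{i\le n:x(i)=j\}|/(n+1)$. Constant guides show that $\sum_{j\in B}a_{n,j}\to1$ for each $B\in F$. As $F$ contains the cofinite sets, this is a Toeplitz matrix, and it is as required.

For an increasing $f$ in the ground model, the guide $h(t)=\omega\setminus f(|t|)$ shows that $f(n)\le\max\{x(i):n\le i\le2n\}$ for almost all $n$.
\end{proof}

\begin{definition}
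For $D\subseteq\omega^{<\omega}$ let $R(D)$ be the least set of pairs $(t,r)$, with $t\in\omega^{<\omega}$ and $r$ a positive rational, that is closed under the following rules.
\begin{enumerate}
\item[(R0)] If $t\in D$, then $(t,r)\in R(D)$.
\item[(R1)] If $\{n:(t\cat n,r)\in R(D)\}$ is $F$-positive, then $(t,r)\in R(D)$.
\item[(R2)] If $r>w_{|t|}$ and $(t\cat n,r-w_{|t|})\in R(D)$ for some $n$, then $(t,r)\in R(D)$.
\end{enumerate}
Generate $R(D)$ in transfinite stages, beginning with (R0). The \emph{rank} of a pair is the stage at which it enters.
\end{definition}

\begin{lemma}\label{rank}
$(s,r)\in R(D)$ iff $T_{(s,h,r)}$ meets $D$ for every guide $h$.
\end{lemma}

\begin{proof}
The forward direction is an induction on rank. It is trivial for (R0). For (R1), choose $n\in h(s)$ such that $(s\cat n,r)$ has smaller rank. For (R2), take the witnessing $n$. In both cases apply \eqref{extend}.

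Suppose $(s,r)\notin R(D)$. We define $h(t)$ by recursion on $|t|$. We arrange that $(t,r_t)\notin R(D)$ whenever $t\supseteq s$ and $r_t=r-\cost_h(s,t)$ is positive. For such $t$ put
\[
h(t)=\{n:(t\cat n,r_t)\notin R(D)\},
\]
which is in $F$ by (R1). For other $t$ put $h(t)=\omega$. The requirement passes to $t\cat n$ by definition if $n\in h(t)$, and by (R2) if $n\notin h(t)$. By (R0), $T_{(s,h,r)}$ misses $D$.
\end{proof}

\begin{lemma}\label{embed}
Let $M\subseteq N$ be transitive models of ZFC with filters $F\in M$ and $F'\in N$ such that $F'\cap M=F$. Then $Q(F)^M$ is a suborder of $Q(F')^N$, and each of its maximal antichains in $M$ is a maximal antichain of $Q(F')^N$.
\end{lemma}

\begin{proof}
Order and compatibility depend only on the sets $T_p$, so they are absolute. A set in $M$ is $F$-positive iff it is $F'$-positive. Hence for $D\in M$ the two models compute the same $R(D)$.

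Let $I\in M$ be a maximal antichain and $D=\bigcup_{p\in I}T_p$. By Lemma \ref{rank} in $M$, all pairs are in $R(D)$. By the same lemma in $N$, every condition of $Q(F')^N$ is compatible with a member of $I$.
\end{proof}

\section{The effect of $Q(F)$ on splitting and on chaos}

We first show that $Q(F)$ preserves the splitting property of Cohen reals, with no assumption on $F$. In the terminology of Brendle and Hru\v{s}\'ak \cite{BH}, it strongly preserves $\omega$-hitting families.

\begin{mainlemma}\label{main}
Let $F$ be any filter and let $\dot X$ be a $Q(F)$-name for an infinite subset of $\omega$. There is a countable family $\mathcal W$ of infinite sets with the following property: if $a\subseteq\omega$ has infinite intersection with each member of $\mathcal W$, then $\Vdash$ ``$a\cap\dot X$ is infinite''.
\end{mainlemma}

\begin{proof}
Let $D_m$ be the set of stems of conditions that force $m\in\dot X$. Put
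\[
W(t,u)=\{m:(t,u)\in R(D_m)\},
\]
and let $\mathcal W$ consist of those $W(t,u)$ that are infinite. Let $a$ be as in the statement, and suppose that $p=(s,h,2r)$ forces $a\cap\dot X\subseteq k$. By lengthening the stem we may assume $w_{|s|}\le r$.

\smallskip
\emph{Subclaim 1.} If $t\supseteq s$ and $\cost_h(s,t)+u\le2r$, then $W(t,u)$ is finite.

Let $m\in W(t,u)$. By Lemma \ref{rank} and \eqref{extend}, $T_p$ meets $D_m$. So $p$ is compatible with a condition forcing $m\in\dot X$. Therefore $a\cap W(t,u)\subseteq k$, and $W(t,u)\notin\mathcal W$.

\smallskip
\emph{Subclaim 2.} There is a guide $g$ such that every $t\in T_{(s,g,r)}$ satisfies $W(t,r_t)\subseteq W(s,r)$, where $r_t=r-\cost_g(s,t)$.

We define $g(t)\subseteq h(t)$ by recursion on $|t|$. Unless $t\supseteq s$ and $r_t>0$, put $g(t)=h(t)$. In the remaining case write $w=w_{|t|}$. We have
\[
\cost_h(s,t)+r_t+w\le\cost_g(s,t)+r_t+w\le 2r,
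\]
so $Z=W(t,r_t+w)$ is finite by Subclaim 1. By (R2),
\[
W(t\cat n,r_t)\subseteq Z\quad\text{for all }n\in\omega.
\]
For each $m\in Z\setminus W(t,r_t)$, rule (R1) gives $\{n:m\notin W(t\cat n,r_t)\}\in F$. Let $g(t)$ be the intersection of $h(t)$ with these finitely many sets.

If $n\in g(t)$, then $W(t\cat n,r_t)\subseteq W(t,r_t)$ by construction. If $n\notin g(t)$ and $r_t>w$, then $W(t\cat n,r_t-w)\subseteq W(t,r_t)$ by (R2). So the sets $W(t,r_t)$ decrease along the branches of $T_{(s,g,r)}$, which proves the subclaim.

\smallskip
Suppose an extension of $(s,g,r)$ with stem $t$ forces $m\in\dot X$. Then $m\in W(t,r_t)\subseteq W(s,r)$. Thus $(s,g,r)$ forces $\dot X\subseteq W(s,r)$. This set is finite by Subclaim 1, a contradiction.
\end{proof}

To bound $\chi$ from above, we consider sequences of measures in place of infinite sets.

\begin{definition}
Let $\Delta=\{\nu\in[0,1]^\omega:\sum_l\nu(l)\le1\}$. It is compact and metrizable in the product topology. Write $\nu(a)=\sum_{l\in a}\nu(l)$.
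\begin{enumerate}
\item A sequence $\bar\nu\in\Delta^\omega$ is \emph{null} if $\nu_k\to0$ in this topology.
\item A set $a\subseteq\omega$ \emph{avoids} $\bar\nu$ if $\liminf_k\nu_k(a)=0$.
\item A set $c$ is \emph{chaotic over} a model $M$ if both $c$ and $\omega\setminus c$ avoid all null sequences in $M$.
\item Let $\Delta_k=\{\nu\in\Delta:\nu(l)\le2^{-k}\text{ for all }l<k\}$. Let $\cS$ be the set of $\bar\nu$ such that each $\nu_k$ is a finitely supported, rational-valued member of $\Delta_k$. Let $\cS_0\subseteq\cS$ be the set of $\bar\nu$ such that each $\nu_k$ is the unit mass at some $l_k\ge k$.
\end{enumerate}
\end{definition}

\begin{fact}\label{easy}
The following hold, also for sets $a$ and $c$ in outer models.
\begin{enumerate}
\item[(a)] For each null $\bar\nu$ there is $\bar\eta\in\cS$ such that every set avoiding $\bar\eta$ avoids $\bar\nu$.
\item[(b)] If $\nu_k\to\nu$ in $\Delta$ and $a$ avoids the null sequence $\langle(\nu_k-\nu)^+:k\in\omega\rangle$, then $\liminf_k\nu_k(a)\le\nu(a)$.
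\item[(c)] For each Toeplitz matrix $A$ there is a null $\bar\nu$ such that $A$ does not sum $c$ whenever $c$ and $\omega\setminus c$ avoid $\bar\nu$.
\item[(d)] A set $a$ avoids the member of $\cS_0$ given by $\langle l_k:k\in\omega\rangle$ iff $\{l_k:k\in\omega\}\setminus a$ is infinite.
\item[(e)] A Cohen real over $M$ is chaotic over $M$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), pass to a subsequence whose $k$th term is in $\Delta_k$, and approximate that term from below within $2^{-k}$ in the $\ell^1$-norm. Parts (b) and (d) are immediate. For (c), let $\nu_k(l)=|a_{k,l}|/m$, where $m$ bounds the absolute row sums. Then both $0$ and $1$ are cluster points of $Ac$.

For (e), let $\bar\nu\in\cS\cap M$. For any $k$, a Cohen condition of length $m$ can be extended to force $\nu_k(c)\le m2^{-k}$, provided $k\ge m$. The same holds for $\omega\setminus c$. Now use (a).
\end{proof}

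\begin{definition}
An \emph{$F$-test} is a triple $(X,\bar\nu,\nu)$, with $X\subseteq\omega$, $\bar\nu\in\Delta^\omega$ and $\nu\in\Delta$, such that $\{n\in X:\nu_n\in O\}$ is $F$-positive for each neighbourhood $O$ of $\nu$. A set $a$ \emph{passes} this test \emph{modulo} a filter $F'$ if
\[
\{n\in X:\nu_n(a)<\nu(a)+\eps\}\text{ is $F'$-positive for every }\eps>0.
\]
\end{definition}

In this section the next lemma is used with $M=N$. The general form is needed in Section 3.

\begin{lemma}\label{tests}
Let $M,N,F,F'$ be as in Lemma \ref{embed}, and let $\langle\dot\nu_k:k\in\omega\rangle\in M$ be a $Q(F)$-name for a member of $\cS$. In $M$ there are countably many null sequences and countably many $F$-tests with the following property. If $a\in N$ avoids these sequences and passes these tests modulo $F'$, then $Q(F')$ forces over $N$ that $a$ avoids $\langle\dot\nu_k:k\in\omega\rangle$.
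\end{lemma}

\begin{proof}
Work in $M$. Let $D_k$ be the set of stems of conditions deciding $\dot\nu_k$. By Lemma \ref{rank}, all pairs $(t,r)$ are in $R(D_k)$. Define $\eta^k_{t,r}\in\Delta_k$ by recursion on rank, fixing one rule by which the pair enters.
\begin{enumerate}
\item[(R0)] Let $\eta^k_{t,r}$ be a value forced for $\dot\nu_k$ by a condition with stem $t$.
\item[(R1)] Let $X$ be the $F$-positive set of $n$ for which $(t\cat n,r)$ has smaller rank. By compactness, choose $\eta^k_{t,r}$ in the closure of $\{\eta^k_{t\cat n,r}:n\in X\cap B\}$ for all $B\in F$ simultaneously. Then $X$, the sequence $\langle\eta^k_{t\cat n,r}:n\in X\rangle$ extended by zeros, and $\eta^k_{t,r}$ form an $F$-test.
\item[(R2)] Let $\eta^k_{t,r}=\eta^k_{t\cat n,r-w_{|t|}}$ for a witnessing pair of smaller rank.
\end{enumerate}
We take these tests, and the null sequences $\langle\eta^k_{t,r}:k\in\omega\rangle$ for all $(t,r)$.

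Now work in $N$, and let $a$ be as in the statement. We claim that for every $F'$-guide $h$ and every $\eps>0$, some extension of $(t,h,r)$ forces
\[
\dot\nu_k(a)<\eta^k_{t,r}(a)+\eps.
\]
We use induction on rank. In case (R0), conditions with the same stem are compatible. In case (R2), apply the induction hypothesis to $(t\cat n,h,r-w_{|t|})$. In case (R1), since $a$ passes the test, there is $n\in X\cap h(t)$ with $\eta^k_{t\cat n,r}(a)<\eta^k_{t,r}(a)+\eps/2$. Apply the induction hypothesis to $(t\cat n,h,r)$ and $\eps/2$.

Finally, for any $(t,h,r)$ and $\eps$ there are arbitrarily large $k$ with $\eta^k_{t,r}(a)<\eps$. For these $k$, some extension forces $\dot\nu_k(a)<2\eps$. The lemma follows by density.
\end{proof}

The next two lemmas follow the preservation arguments of \cite{JS,Br,BS}. Let $\cT$ be either $\cS$ or $\cS_0$.

\begin{lemma}\label{standard}
\begin{enumerate}
\item[(a)] Let $M\subseteq N$, and let $P$ and a $P$-name for some $\bar\nu\in\cT$ be in $M$. There is a family $\langle\bar\eta^p:p\in P\rangle\in M$ of members of $\cT$ such that any $a\in N$ avoiding all $\bar\eta^p$ is forced over $N$ to avoid $\bar\nu$.
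\item[(b)] Let $\langle P_\alpha:\alpha\le\delta\rangle$ and $\langle P'_\alpha:\alpha\le\delta\rangle$ be finite support iterations, possibly equal, with $\delta$ a limit and $P_\alpha\lessdot P'_\alpha$ for all $\alpha$. Let $M_\alpha\subseteq N_\alpha$ be the models given by a $P'_\delta$-generic $G$. For each $\bar\nu\in\cT\cap M_\delta$ there are $\bar\eta^\alpha\in\cT\cap M_\alpha$, $\alpha<\delta$, with this property: if $a\in\bigcup_{\alpha<\delta}N_\alpha$ fails to avoid $\bar\nu$, then it fails to avoid $\bar\eta^\alpha$ for all large $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta^p_k$ be a value that some extension of $p$ forces for $\dot\nu_k$, and use density.

(b) In $M_\alpha$ choose, for each $k$, a condition $q_k\in P_\delta$ with $q_k\uhr\alpha\in G$ that forces a value $\eta^\alpha_k$ for $\dot\nu_k$. Suppose $p\in G$ forces $\dot\nu_k(\dot a)\ge1/m$ for all $k\ge m$. Let $\alpha$ be so large that $p\in P'_\alpha$ and $\dot a$ is a $P'_\alpha$-name. Suppose $\eta^\alpha_k(a)<1/m$ for some $k\ge m$. Choose $p'\in G\cap P'_\alpha$ extending $p$ and $q_k\uhr\alpha$ and deciding $\dot a$ on the support of $\eta^\alpha_k$. Then $p'$ followed by $q_k\uhr[\alpha,\delta)$ forces $\dot\nu_k(\dot a)<1/m$, a contradiction.
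\end{proof}

Let $\tau$ be regular and uncountable. Call $\langle c_\beta:\beta<\tau\rangle$ \emph{$\cT$-Luzin} if each member of $\cT$ is avoided by both $c_\beta$ and $\omega\setminus c_\beta$ for all but fewer than $\tau$ many $\beta$. By Fact \ref{easy}, an $\cS_0$-Luzin sequence gives $\gs\le\tau$, and an $\cS$-Luzin sequence gives $\chi\le\tau$. After adding at least $\tau$ Cohen reals, the first $\tau$ of them have both properties, since each real depends on only countably many coordinates.

\begin{lemma}\label{luzin}
A $\cT$-Luzin sequence of length $\tau$ remains so after any finite support iteration of c.c.c.\ forcings of the following kinds:
\begin{enumerate}
\item forcings of size less than $\tau$;
\item $Q(F)$ for any filter $F$, if $\cT=\cS_0$;
\item $Q(F)$ for a filter $F$ with a base of size less than $\tau$, if $\cT=\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a successor step, fix a name for a member of $\cT$. As $\tau$ is regular, it suffices to find fewer than $\tau$ old members of $\cT$ such that any old set avoiding them is forced to avoid the named sequence.

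In case (1) use Lemma \ref{standard}(a). In case (2) use Fact \ref{easy}(d) and the Main Lemma, applied to complements. In case (3) use Lemma \ref{tests}. For each of its tests $(X,\bar\nu,\nu)$ and each $B$ in the base, choose $n_j\in X\cap B$ with $\nu_{n_j}\to\nu$. By Fact \ref{easy}(b), a set that avoids all the sequences $\langle(\nu_{n_j}-\nu)^+:j\in\omega\rangle$ passes all the tests modulo $F$. Fact \ref{easy}(a) replaces these null sequences, and those of Lemma \ref{tests}, by members of $\cS$.

At limits of uncountable cofinality no new reals appear. At limits of countable cofinality, Lemma \ref{standard}(b) shows that the set of exceptional $\beta$ is covered by countably many sets of size less than $\tau$.
\end{proof}

For a filter base $\mathcal B$, let $M(\mathcal B)$ be the usual $\sigma$-centered forcing adding a pseudointersection. Its conditions are pairs consisting of a finite subset of $\omega$ and a finite subset of $\mathcal B$, so it has size $|\mathcal B|+\aleph_0$.

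\begin{conclusion}\label{regular}
Let $\theta\le\kappa\le\lambda$ be regular and uncountable, and let $\mu=\mu^{<\kappa}\ge\lambda$. There is a c.c.c.\ extension in which
\[
\gp=\gs=\theta,\qquad\chi=\kappa,\qquad\gb=\lambda,\qquad2^{\aleph_0}=\mu.
\]
\end{conclusion}

\begin{proof}
Add Cohen reals $c_\beta$, $\beta<\kappa$. Continue with a finite support iteration consisting of $\lambda$ blocks, each of length $\mu$. In each block treat every filter base $\mathcal B$ of size less than $\kappa$ that exists at the start of the block. To treat $\mathcal B$, force with $Q(F)$, where $F$ is the filter it generates in the current model. If $|\mathcal B|<\theta$, also force with $M(\mathcal B)$. Since $\mu^{<\kappa}=\mu$, counting nice names shows that this bookkeeping is possible and that $2^{\aleph_0}=\mu$ at the end.

Any set of fewer than $\lambda$ reals appears by the start of some block. So $\gp\ge\theta$. Given fewer than $\kappa$ subsets of $\omega$, use an ultrafilter to select each set or its complement. The selected sets and the cofinite sets generate a filter with a base of size less than $\kappa$. By Lemma \ref{generic}, one Toeplitz matrix sums all the given sets. So $\chi\ge\kappa$. Each block adds a dominating real, so $\gb=\lambda$.

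By Lemma \ref{luzin}, the sequence $\langle c_\beta:\beta<\theta\rangle$ stays $\cS_0$-Luzin, and $\langle c_\beta:\beta<\kappa\rangle$ stays $\cS$-Luzin. Hence $\gs\le\theta$ and $\chi\le\kappa$.
\end{proof}

\begin{conclusion}\label{all}
Assume GCH, and let $\theta,\kappa,\lambda$ be regular and uncountable. Some c.c.c.\ extension satisfies $(\gs,\chi,\gb)=(\theta,\kappa,\lambda)$ iff $\theta\le\kappa\le\max(\theta,\lambda)$.
\end{conclusion}

\begin{proof}
Necessity is \eqref{vojtas}. If $\theta\le\lambda$, apply Conclusion \ref{regular} with $\mu=\lambda$. If $\lambda<\theta$, then $\kappa=\theta$. For this case Brendle and Fischer \cite{BF} give a c.c.c.\ extension with $\gb=\lambda$ and $\gs=\theta$, and there $\chi=\theta$ by \eqref{vojtas}.
\end{proof}

\section{Singular values}

Call a Toeplitz matrix \emph{stochastic} if its entries are non-negative and each row has sum $1$. Products of such matrices are again such matrices.

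\begin{lemma}\label{cof}
Let $\mathcal F_j$, $j\in\omega$, be families of bounded sequences, each of size less than $\chi$. Then one stochastic Toeplitz matrix sums all members of $\bigcup_j\mathcal F_j$. In particular, $\cf(\chi)>\omega$.
\end{lemma}

\begin{proof}
Let $\tau<\chi$ be infinite. The bounded sequences summed by a given Toeplitz matrix form a closed subspace of $\ell^\infty$. Each bounded sequence lies in the closed span of countably many $0$-$1$-sequences. So any $\tau$ bounded sequences are summed by one Toeplitz matrix $A$. We can require its absolute row sums to be at most a number $m$ depending only on $\tau$. Otherwise, the union of counterexamples for all $m\in\omega$ would be summed by no Toeplitz matrix.

Write $A=A^+-A^-$ and $\osc f=\limsup f-\liminf f$. After deleting rows, the row sums of $A^+$ are positive and converge to some $b\in[1,m]$. Those of $A^-$ converge to $b-1$. Normalize the rows of $A^+$ to get a stochastic Toeplitz matrix $B$. If $A$ sums $f$, then $\osc(A^+f)=\osc(A^-f)\le(b-1)\osc f$. Therefore
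\begin{equation}\label{osc}
\osc(Bf)\le(1-1/m)\osc f.
\end{equation}

Let $\langle j(l):l\in\omega\rangle$ list each integer infinitely often. Choose $B_l$ as in \eqref{osc} for the family $\{B_{l-1}\cdots B_0f:f\in\mathcal F_{j(l)}\}$, with $m$ depending only on $j(l)$. Put $S_l=B_l\cdots B_0$. Stochastic Toeplitz matrices do not increase oscillation, so $\osc(S_lf)\to0$ for each $f\in\bigcup_j\mathcal F_j$.

Choose $n_l$ so that row $n_l$ of each product $B_l\cdots B_i$, $i\le l$, has mass less than $2^{-l}$ in the first $l$ columns. Let row $l$ of $S$ be row $n_l$ of $S_l$. Then $S$ is a stochastic Toeplitz matrix, and $\osc(Sf)\le\osc(S_if)$ for every $i$. So $S$ is as required.
\end{proof}

The proof of Lemma \ref{luzin} uses regularity. For singular $\kappa$ we shall instead write each intermediate model as the top of a chain of $\kappa$ models, and keep $c_\beta$ chaotic over the $\beta$th model for unboundedly many $\beta$. The next lemma chooses filters that disturb few $\beta$. Let $C_E$ be the Cohen forcing of finite partial functions from $E$ to $2$.

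\begin{lemma}\label{filters}
Assume that
\begin{enumerate}
\item[(A)] $\langle P_\beta:\beta\le\kappa\rangle$ is a $\lessdot$-increasing chain of c.c.c.\ forcings, with extensions $V_\beta$;
\item[(B)] $\Lambda\subseteq\kappa$, and for $\beta\in\Lambda$, $\dot c_\beta$ is a $P_{\beta+1}$-name for a set chaotic over $V_\beta$;
\item[(C)] $\cA$ is an infinite set of $P_\kappa$-names for subsets of $\omega$.
\end{enumerate}
Then there are $E\subseteq\kappa$ with $|E|\le|\cA|$ and $P_\beta\times C_{E\cap\beta}$-names for filters $F_\beta$, $\beta\le\kappa$, such that the following is forced, where $V'_\beta$ is the extension by $P_\beta\times C_{E\cap\beta}$:
\begin{enumerate}
\item[($\alpha$)] $F_\gamma\cap V'_\beta=F_\beta$ for $\beta\le\gamma\le\kappa$;
\item[($\beta$)] $F_\kappa$ contains each set named in $\cA$ or its complement;
\item[($\gamma$)] for $\beta\in\Lambda\setminus E$, both $c_\beta$ and $\omega\setminus c_\beta$ pass all $F_\beta$-tests in $V'_\beta$ modulo $F_\kappa$.
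\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in2^\kappa$ be $C_\kappa$-generic over $V_\kappa$. Write $c^1=c$ and $c^0=\omega\setminus c$.

\smallskip
\emph{Subclaim.} There are $P_\beta\times C_\beta$-names for an increasing sequence of nonprincipal ultrafilters $U_\beta$ of $V_\beta[z\uhr\beta]$, $\beta\le\kappa$, with the following property. If $\beta\in\Lambda$ and $\bar\nu\in\Delta^\omega\cap V_\beta[z\uhr\beta]$ has $U_\beta$-limit $\nu'$, then
\begin{equation}\label{ulimit}
\lim_{n\to U_\kappa}\nu_n\bigl(c_\beta^{z(\beta)}\bigr)\le\nu'\bigl(c_\beta^{z(\beta)}\bigr).
\end{equation}

We choose the names by recursion in the ground model. Except at steps $\beta+1$ with $\beta\in\Lambda$, extend the union of the earlier ultrafilters arbitrarily. At such a step let $a=c_\beta^{z(\beta)}$. By Lemma \ref{standard}(a), $a$ is chaotic over $V_\beta[z\uhr\beta]$. Consider all sets $\{n:\nu_n(a)<\eps\}$, where $\eps>0$ and $\bar\nu\in V_\beta[z\uhr\beta]$ has $U_\beta$-limit $0$.

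Any finitely many of these sets have infinite intersection with any $B\in U_\beta$. Indeed, the average of the sequences involved has a null subsequence in $V_\beta[z\uhr\beta]$ indexed by elements of $B$, and $a$ avoids it. So we can choose $U_{\beta+1}\supseteq U_\beta$ containing all these sets. Applying this to $\langle(\nu_n-\nu')^+:n\in\omega\rangle$ gives \eqref{ulimit}.

\smallskip
For each $\dot B\in\cA$ fix a maximal antichain of $P_\kappa\times C_\kappa$ deciding whether $\dot B\in\dot U_\kappa$. These antichains are countable. Let $E$ be the set of Cohen coordinates occurring in them. In $V'_\beta$ define
\[
F_\beta=\{B\subseteq\omega:\ \Vdash_{C_{\beta\setminus E}}B\in\dot U_\beta\}.
\]
The choice of $E$ gives ($\beta$).

For ($\alpha$), let $B\in V'_\beta$. A $C_{\gamma\setminus E}$-generic over $V'_\gamma$ restricts to a $C_{\beta\setminus E}$-generic over $V'_\beta$, and $U_\beta\subseteq U_\gamma$. So $B\in F_\beta$ implies $B\in F_\gamma$. If $B\notin F_\beta$, some condition forces $\omega\setminus B\in\dot U_\beta$, and the same condition shows $B\notin F_\gamma$.

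For ($\gamma$), let $\beta\in\Lambda\setminus E$, $i<2$, $a=c^i_\beta$ and $\eps>0$. Let $(X,\bar\nu,\nu)\in V'_\beta$ be an $F_\beta$-test, and let $\dot\nu'$ name the $U_\beta$-limit of $\bar\nu$. Each set
\[
X_m=\{n\in X:|\nu_n(l)-\nu(l)|<2^{-m}\text{ for all }l<m\}
\]
is $F_\beta$-positive. So in $V'_\beta$ we can choose $q_m\in C_{\beta\setminus E}$ and finitely supported rational $\eta_m\in\Delta$ such that
\[
q_m\Vdash X_m\in\dot U_\beta\ \text{ and }\ \|\dot\nu'-\eta_m\|_1<2^{-m}.
\]
Then $\eta_m\to\nu$. By Lemma \ref{standard}(a), $a$ is chaotic over $V'_\beta$. So Fact \ref{easy}(b) gives $m$ with $\eta_m(a)+2^{-m}<\nu(a)+\eps$. By \eqref{ulimit}, the condition $q_m\cup\{(\beta,i)\}\in C_{\kappa\setminus E}$ forces over $V'_\kappa$ that
\[
\{n\in X:\nu_n(a)<\nu(a)+\eps\}\in\dot U_\kappa.
\]
Hence this set is $F_\kappa$-positive.
\end{proof}

We need two known facts. The first is due to Todorcevic \cite[\S7.3]{To}. The second underlies the matrix iterations of \cite{BS,BF}; see also \cite[\S4]{DS}.

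\begin{fact}\label{known}
\begin{enumerate}
\item[(a)] If $\square_\kappa$ holds, there is $\rho\colon[\kappa^+]^2\to\kappa$ such that for $\alpha<\zeta<\xi<\kappa^+$ and $\beta<\kappa$,
\begin{gather*}
\rho(\alpha,\xi)\le\max\{\rho(\alpha,\zeta),\rho(\zeta,\xi)\},\qquad
\rho(\alpha,\zeta)\le\max\{\rho(\alpha,\xi),\rho(\zeta,\xi)\},\\
|\{\gamma<\xi:\rho(\gamma,\xi)\le\beta\}|\le|\beta|+\aleph_0.
\end{gather*}
\item[(b)] Suppose $P\lessdot P'$, and it is forced that $\dot Q\in V^P$ is a suborder of $\dot Q'\in V^{P'}$ whose maximal antichains in $V^P$ are maximal antichains of $\dot Q'$. Then $P*\dot Q\lessdot P'*\dot Q'$. The relation $\lessdot$ between corresponding stages of two finite support iterations is preserved at limits.
\end{enumerate}
\end{fact}

\begin{conclusion}\label{singular}
Assume GCH and $\square_\kappa$. Let $\theta$ be regular and $\aleph_1\le\theta\le\cf(\kappa)<\kappa$. There is a c.c.c.\ extension in which
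\[
\gp=\gs=\theta,\qquad\chi=\kappa,\qquad\gb=2^{\aleph_0}=\kappa^+.
\]
\end{conclusion}

\begin{proof}
Fix $\rho$ as in Fact \ref{known}(a). By recursion on $\xi<\kappa^+$ we choose an infinite ordinal $\ell_\xi<\kappa$, a set $E_\xi\subseteq\kappa$ with $|E_\xi|\le|\ell_\xi|$, and iterands $\dot Q_{\xi,\beta}$ for $\ell_\xi<\beta\le\kappa$.

At stage $\xi$, for $\beta\le\kappa$, put
\[
u_{\xi,\beta}=\{\zeta<\xi:\rho(\zeta,\xi)<\beta\text{ and }\ell_\zeta<\beta\}.
\]
These sets increase continuously with $\beta$. We have $u_{\xi,\kappa}=\xi$ and $|u_{\xi,\beta}|\le|\beta|+\aleph_0$. The first two inequalities for $\rho$ give
\begin{equation}\label{cohere}
\zeta\in u_{\xi,\beta}\quad\Longrightarrow\quad u_{\xi,\beta}\cap\zeta=u_{\zeta,\beta}.
\end{equation}
The forcing $P_{\xi,\beta}$ first adds Cohen reals $c_\gamma$, $\gamma<\beta$. It continues with the finite support iteration of length $\xi$ that uses $\dot Q_{\zeta,\beta}$ at $\zeta\in u_{\xi,\beta}$ and is trivial elsewhere. Each $\dot Q_{\zeta,\beta}$ is a $P_{\zeta,\beta}$-name, so this makes sense by \eqref{cohere}. Write $V_{\xi,\beta}$ for the extension.

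By Subclaim 1 below, which uses only the choices made before $\xi$, we can now take either of two kinds of step.
\begin{enumerate}
\item[(I)] We are given an infinite set $\cA$ of fewer than $\kappa$ many $P_{\xi,\kappa}$-names for subsets of $\omega$. Apply Lemma \ref{filters} to $\langle P_{\xi,\beta}:\beta\le\kappa\rangle$, with $\Lambda$ the set of $\beta$ for which $c_\beta$ is forced to be chaotic over $V_{\xi,\beta}$. Let $\ell_\xi=|\cA|$, $E_\xi=E$ and $Q_{\xi,\beta}=C_{E\cap\beta}*Q(F_\beta)$.
\item[(II)] We are given fewer than $\theta$ names for the members of a filter base $\mathcal B$. Since $\theta\le\cf(\kappa)$, we can take them to be $P_{\xi,\ell_\xi}$-names for one infinite $\ell_\xi<\kappa$. Let $E_\xi=\emptyset$ and $Q_{\xi,\beta}=M(\mathcal B)$.
\end{enumerate}

\emph{Subclaim 1.} The chain $\langle P_{\xi,\beta}:\beta\le\kappa\rangle$ is $\lessdot$-increasing. Each $P_{\xi,\kappa}$-name for a real is equivalent to a $P_{\xi,\beta}$-name for some $\beta<\kappa$.

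Fix $\xi$. We use induction along the initial segments of these iterations, treating the two factors in (I) as separate steps. Let $\beta\le\gamma$. At a coordinate $\zeta\notin u_{\xi,\beta}$, the lower iterand is trivial. At $\zeta\in u_{\xi,\beta}$, the two initial segments are $P_{\zeta,\beta}$ and $P_{\zeta,\gamma}$ by \eqref{cohere}. The hypothesis of Fact \ref{known}(b) is clear for the Cohen forcings and for $M(\mathcal B)$. For $Q(F_\beta)$ it follows from Lemmas \ref{filters}($\alpha$) and \ref{embed}. This proves the first assertion.

In the same induction we show that the union of the forcings with index $\beta<\kappa$ is dense in the one with index $\kappa$. By the c.c.c.\ and $\cf(\kappa)>\omega$, this implies the assertion on names. Density passes to limits because supports are finite. At a successor step, a name for a condition in $C_E$ involves only countably many coordinates, and a name for a condition in $M(\mathcal B)$ or $Q(F_\kappa)$ is a name for a real. So in each case it is equivalent to a name for a condition in the iterand with index $\beta$, for all large $\beta<\kappa$. For $Q(F_\kappa)$ this uses Lemma \ref{filters}($\alpha$).

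\smallskip
Call $\beta<\kappa$ \emph{live at $\xi$} if $\beta\notin E_\zeta$ for all $\zeta\in u_{\xi,\beta}$.

\smallskip
\emph{Subclaim 2.} If $\beta$ is live at $\xi$, then $c_\beta$ is forced to be chaotic over $V_{\xi,\beta}$.

We use induction along the initial segments of $P_{\xi,\beta}\lessdot P_{\xi,\kappa}$. The start is Fact \ref{easy}(e). Limits are covered by Lemma \ref{standard}(b), and steps of kind (II) by Lemma \ref{standard}(a). Consider a step $\zeta\in u_{\xi,\beta}$ of kind (I). By \eqref{cohere}, the induction hypothesis and liveness, $\beta$ belongs to the set $\Lambda\setminus E$ of that step. Lemma \ref{standard}(a) handles the Cohen factor. Lemmas \ref{filters}($\gamma$) and \ref{tests} handle $Q(F_\beta)$.

\smallskip
\emph{Subclaim 3.} Unboundedly many $\beta<\kappa$ are live at $\xi$.

Let $\tau<\kappa$ be regular and uncountable. For $\gamma<\tau$ the set $\bigcup\{E_\zeta\cap\tau:\zeta\in u_{\xi,\gamma}\}$ has size at most $|\gamma|+\aleph_0$. So it is bounded by some $g(\gamma)<\tau$. By continuity of $\gamma\mapsto u_{\xi,\gamma}$, every limit ordinal below $\tau$ that is closed under $g$ is live at $\xi$. Such ordinals are unbounded in $\tau$, and $\tau$ can be arbitrarily large below $\kappa$.

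\smallskip
Let $P=\bigcup_{\xi<\kappa^+}P_{\xi,\kappa}$. This is a finite support c.c.c.\ iteration. Since $\kappa^{\aleph_0}=\kappa$ and $2^\kappa=\kappa^+$, we can arrange that every family of names as in (I) or (II) is treated at cofinally many stages. As in Conclusion \ref{regular}, $P$ then forces $\gp\ge\theta$, $\chi\ge\kappa$ and $\gb=2^{\aleph_0}=\kappa^+$.

Each $C_E$ is itself a finite support iteration of finite forcings. So Lemma \ref{luzin} shows that $\langle c_\beta:\beta<\theta\rangle$ stays $\cS_0$-Luzin, and $\gs\le\theta$. By Subclaims 1 and 3, any Toeplitz matrix in the final model lies in some $V_{\xi,\beta}$ with $\beta$ live at $\xi$. By Subclaim 2 and Fact \ref{easy}(c), it does not sum $c_\beta$. Hence $\chi\le\kappa$.
\end{proof}

\section{The effect of random reals on $\chi$}

We return to the kind of model used in \cite{MS}. Let $\mathbb B_\delta$ be the measure algebra on $2^{\omega\times\delta}$. Averaging random names by a matrix from the ground model is the idea of Mildenberger and Shelah. We carry it out by the Banach--Saks argument in Hilbert space, which yields the exact value.

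\begin{theorem}\label{random}
If $\delta$ is uncountable, then $\mathbb B_\delta$ forces $\gs=\aleph_1$ and $\chi=\min(\chi^V,\gb^V)$.
\end{theorem}

\begin{proof}
It is well known that $\gs=\aleph_1$ in the extension. An infinite set depends on countably many coordinates, so it is split by one of the first $\aleph_1$ random reals. As $\mathbb B_\delta$ is c.c.c.\ and $\omega^\omega$-bounding, it preserves $\gb$. So $\chi\le\gb^V$ by \eqref{vojtas}.

Let $\mathcal F\in V$ witness $\chi^V$, and suppose a condition $b$ forces that a Toeplitz matrix $\dot A$ sums all of $\mathcal F$. We may assume that $b$ decides a bound on the absolute row sums. Regard the entries of $\dot A$ as measurable functions and average them over $b$. By dominated convergence, the resulting matrix in $V$ is a Toeplitz matrix and sums each member of $\mathcal F$. This is a contradiction, so $\chi\le\chi^V$.

For the lower bound, work in $V$. Let $\tau<\min(\chi,\gb)$ be infinite, and let $\dot f_\alpha$, $\alpha<\tau$, be names for members of $2^\omega$. Represent $\dot f_\alpha(j)$ by a measurable $0$-$1$-valued function $f_{\alpha,j}$. By Lemma \ref{cof}, one stochastic Toeplitz matrix $A$ sums all the sequences
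\[
\Bigl\langle\int f_{\alpha,j}f_{\alpha,l}:j\in\omega\Bigr\rangle\qquad(\alpha<\tau,\ l\in\omega).
\]
The functions $g_{\alpha,n}=\sum_ja_{n,j}f_{\alpha,j}$ take values in $[0,1]$ and lie in the closed span in $L^2$ of the $f_{\alpha,l}$. Their inner products with each $f_{\alpha,l}$ converge. So they converge weakly to some $g_\alpha$ with values in $[0,1]$.

Put $e_{\alpha,n}=g_{\alpha,n}-g_\alpha$. Choose $h_\alpha\in\omega^\omega$ such that
\[
\Bigl|\int e_{\alpha,n}e_{\alpha,l}\Bigr|\le2^{-n}\quad\text{for all }l\ge h_\alpha(n).
\]
Since $\tau<\gb$, there is a strictly increasing sequence $\langle n_k:k\in\omega\rangle$ such that, for each $\alpha$, we have $n_{k+1}\ge h_\alpha(n_k)$ for almost all $k$. Let row $m$ of a matrix $B$ be the average of the rows $n_k$ of $A$ with $2^m\le k<2^{m+1}$. Then $B$ is a Toeplitz matrix. For each $\alpha$ and all large $m$,
\[
\Bigl\|\sum_jb_{m,j}f_{\alpha,j}-g_\alpha\Bigr\|_2^2
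=\Bigl\|2^{-m}\sum_{2^m\le k<2^{m+1}}e_{\alpha,n_k}\Bigr\|_2^2\le2^{-m}+2^{-2^m}.
\]
These bounds are summable, so $\sum_jb_{m,j}f_{\alpha,j}\to g_\alpha$ almost everywhere. Thus $B$ is forced to sum every $\dot f_\alpha$.
\end{proof}

So adding uncountably many random reals produces $\gs<\chi$ exactly when both $\chi$ and $\gb$ exceed $\aleph_1$ in the ground model. Since $\mathrm{MA}_{<\kappa}$ implies $\gs,\gb\ge\kappa$, the theorem contains the result of \cite{MS} on Blass's conjecture. It also lets us move $\gb$ freely above a singular $\chi$.

\begin{conclusion}\label{dowshelah}
Assume GCH. Let $\omega<\cf(\kappa)<\kappa<\lambda=\cf(\lambda)$. There is a c.c.c.\ extension with $\gs=\aleph_1$, $\chi=\kappa$ and $\gb=\lambda$.
\end{conclusion}

\begin{proof}
Let $\sigma=\cf(\kappa)$. Under these hypotheses, the construction of Dow and Shelah \cite[\S\S3--5]{DS} provides regular uncountable cardinals $\langle\kappa_i:i<\sigma\rangle$ increasing to $\kappa$, and a $\lessdot$-increasing chain $\langle P_i:i\le\sigma\rangle$ of finite support c.c.c.\ iterations of length $\lambda$, with these properties.
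\begin{enumerate}
\item For $i<\sigma$, $P_i$ first adds $\kappa_i$ Cohen reals. Each later iterand is trivial, or is $L(F)$ for a filter with a base of size less than $\kappa_i$.
\item $P_\sigma=\bigcup_{i<\sigma}P_i$, and cofinally many of its iterands have the form $L(F)$.
\item $P_\sigma$ forces $\gs=\kappa$.
\end{enumerate}
Since $L(F)$ adds a dominating real, $P_\sigma$ forces $\gb=\lambda$.

With the convention of Remark \ref{laver}, the proofs of Lemmas \ref{rank}, \ref{tests} and \ref{luzin}(3) apply unchanged to $L(F)$; rule (R2) is simply never used. So the $\kappa_i$ Cohen reals are $\cS$-Luzin in $V^{P_i}$. Every Toeplitz matrix in $V^{P_\sigma}$ lies in some $V^{P_i}$ with $i<\sigma$, and therefore fails to sum one of the $\kappa$ Cohen reals. Thus $\kappa=\gs\le\chi\le\kappa$ in $V^{P_\sigma}$. Now add $\aleph_1$ random reals and apply Theorem \ref{random}.
\end{proof}

\end{document}
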